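\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\hmW}{\widehat{\mW}}
\newcommand{\hsigma}{\widehat{\sigma}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\cphi}{\widetilde{\phi}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for the weighted $\sigma_k$-curvature]{Short proofs of the rigidity, stability and variational theorems for the weighted $\sigma_k$-curvature}
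\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Case's three main results on the weighted $\sigma_k$-curvatures of a manifold with density. First, the characterization of the shrinking Gaussians follows from the maximum principle, because the components of $\nabla\phi-\lambda x$ solve a linear elliptic equation. Second, the stability of shrinking gradient Ricci solitons follows, for all $k$ at once, from an exact formula for the second variation in terms of two nonnegative quantities. Third, the variational status of the weighted $\sigma_k$-curvature is read off from a closed formula for the divergence of the Newton tensors. We also rederive the Euler--Lagrange equations of the $\mW_2$-functional.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The $\sigma_k$-curvatures of Viaclovsky~\cite{Viaclovsky} are fully nonlinear relatives of the scalar curvature. They are variational in a conformal class exactly when $k\leq2$ or the class is locally conformally flat~\cite{BransonGover}, and the associated functionals single out Einstein metrics through a stability theorem and an Obata theorem. For gradient Ricci solitons, the part of the total scalar curvature is played by Perelman's $\mW$-functional~\cite{Perelman}. Case~\cite{Case} joined these two subjects by defining weighted $\sigma_k$-curvatures and proving that they share all three properties. Our aim is to prove his theorems more simply.

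Let $(M^n,g,e^{-\phi}\dvol)$ be a connected manifold with density and let $\lambda\in\bR$. Put
\[ P:=\Ric+\nabla^2\phi-\lambda g,\qquad Y:=\lambda\phi-\tfrac12\left(R+\lv\nabla\phi\rv^2\right). \]
The \emph{weighted $\sigma_k$-curvatures} and their shifts $\hsigma_k$ are defined by
\begin{equation}
\label{eqn:defn}
\sum_{k\geq0}\sigma_kz^k=e^{zY}\det(I+zP),\qquad \sum_{k\geq0}\hsigma_kz^k=e^{z(Y-\lambda)}\det(I+zP).
\end{equation}
In~\cite{Case}, $P$ and $\sigma_k$ are written $\widetilde{\Ric}_\phi$ and $\widetilde\sigma_{k,\phi}$, and $\sigma_k$ is introduced by the recursion obtained from the logarithmic derivative of~\eqref{eqn:defn}. In particular,
\[ \sigma_1=\tfrac12\left(R+2\Delta\phi-\lv\nabla\phi\rv^2\right)+\lambda(\phi-n),\qquad \sigma_2=\tfrac12\left(\sigma_1^2-\lv P\rv^2\right). \]
Whenever a scale $\tau>0$ is present we take $\lambda=\frac1{2\tau}$ and set
\[ d\nu:=(4\pi\tau)^{-\frac n2}e^{-\phi}\dvol,\qquad \mW_k(g,\phi,\tau):=\int_M\tau^k\sigma_k\,d\nu . \]
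Let $\mC_1$ be the set of triples $(g,\phi,\tau)$ with $\int d\nu=1$, and let $\mC_1(g)$ be its slice at a fixed metric. A \emph{normalized shrinking soliton} is a triple in $\mC_1$ with $g$ complete and $P=0$. The flat examples are the \emph{shrinking Gaussians}, for which $M=\bR^n$ and $\phi=\lv x-x_0\rv^2/4\tau$.

The first theorem is~\cite[Theorem~1.1]{Case}. Its notation is explained in Section~\ref{sec:smms}.

\begin{thm}
\label{thm:vary}
Let $M$ be closed, let $(g,\phi,\tau)\in\mC_1$, and put
\[ G:=\delta_\phi dP+\Rm\cdot P+P^2-\sigma_1P+\lambda P . \]
\begin{enumerate}
\item $(g,\phi,\tau)$ is critical for $\mW_2$ on $\mC_1$ if and only if $G=0$.
\item $(\phi,\tau)$ is critical for $\mW_2$ on $\mC_1(g)$ if and only if $\sigma_2-\lambda\sigma_1$ is constant and $\int\tr G\,d\nu=0$.
\end{enumerate}
In particular, normalized shrinking solitons are critical for $\mW_2$ on $\mC_1$.
\end{thm}

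The Obata theorem is~\cite[Theorem~1.2]{Case}, together with its extension to all $k$ in Section~7 of that paper.

\begin{thm}
\label{thm:obata}
Let $k\geq1$ and $(\phi,\tau)\in\mC_1(dx^2)$. Assume that $(-1)^j\hsigma_j>0$ for $1\leq j\leq k$, and that $\cphi(x):=\lv x\rv^2\phi(x/\lv x\rv^2)$ has a $C^1$ extension to $\bR^n$ with $\cphi(0)>0$. If $\hsigma_k$ is constant, or if $k=2$ and $(\phi,\tau)$ is critical for $\mW_2$ on $\mC_1(dx^2)$, then $\phi=\lv x-x_0\rv^2/4\tau$ for some $x_0\in\bR^n$.
\end{thm}

For $k=2$ the sign conditions read $\sigma_1<\frac1{2\tau}$ and $\sigma_2>\frac1{2\tau}\sigma_1-\frac1{8\tau^2}$. Case assumes also that $\cphi$ is $C^2$ and, for general $k$, that a certain integral vanishes. His proof, like that of its later analogue for smooth metric measure spaces~\cite{CaseSMMS}, is an integration by parts in the manner of Obata and Viaclovsky. It needs a conservation law, a Maclaurin-type inequality, and the equality case of the weighted Newton inequalities. We need none of these: we differentiate the equation once and apply the maximum principle. When $k=1$ the equation is the logarithmic Schr\"odinger equation for $e^{-\phi/2}$, for which uniqueness is also studied in~\cite{DMS}.

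The stability theorem is~\cite[Theorem~1.3]{Case}, together with its companions in Section~9 of that paper. On a flat manifold, $\hmW_k$ denotes the linear combination of $\mW_0,\dotsc,\mW_k$ whose first variation in $\phi$ is $-\int\tau^k\hsigma_k\dot\phi\,d\nu$; it is identified in Section~\ref{sec:status}.

\begin{thm}
\label{thm:extrema}
Let $(g,\phi,\tau)$ be a normalized shrinking soliton, and let $(\phi_t,\tau_t)\in\mC_1(g)$ be a smooth variation with nonzero tangent vector. Let $k\geq1$, and suppose that
\begin{enumerate}
\item[(i)] $\mV=\mW_k$ and $k\leq2$; or
\item[(ii)] $\mV=\hmW_k$ and the soliton is a shrinking Gaussian; or
\item[(iii)] $\mV=\mW_k$ and the soliton is not a shrinking Gaussian.
\end{enumerate}
Then the first variation of $\mV$ vanishes, and
\[ (-1)^k\left.\frac{d^2}{dt^2}\right|_{t=0}\mV(g,\phi_t,\tau_t)\leq0 . \]
Equality holds if and only if the variation is tangent to a curve of one of two kinds:
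\begin{enumerate}
\item[(a)] the soliton is a shrinking Gaussian, and the curve moves its center and scale;
\item[(b)] the soliton is an isometric product with a shrinking Gaussian, and the curve moves the center of that factor with $\tau$ fixed.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are Case's, and (iii) comes at no extra cost. In~\cite{Case} the functionals $\mW_1$, $\mW_2$ and $\hmW_k$ are each differentiated twice and then estimated. The same method is applied to the weighted renormalized volume coefficient $v_3$ in~\cite{CaseV3}. Khaitan~\cite{Khaitan} treats all the $v_k$, on compact solitons and with $\tau$ fixed, by constructing a weighted ambient metric. Our observation is that, to second order at a soliton, $\sigma_k$ is a function of $\sigma_1$ and $\lv P\rv^2$ alone. Only $\mW_1$ then has to be differentiated twice, and the outcome is an identity.

The last theorem is~\cite[Theorem~8.1]{Case}, where it is stated for $k\leq n$.

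\begin{thm}
\label{thm:status}
Fix $(M,g)$, $\lambda\in\bR$ and $k\geq1$. Then $\sigma_k$ is variational if and only if $k\leq2$ or $g$ is flat.
\end{thm}

Here we keep the strategy of Branson and Gover~\cite{BransonGover} which Case follows. His inductive computations of the derivative of $\sigma_k$, of its linearization, and of the divergence of the Newton tensors are replaced by differentiating~\eqref{eqn:defn}. That generating function is recorded in~\cite[Section~2]{Case}, and it reappears as a volume density in~\cite{Khaitan}. The smallest gain is in Theorem~\ref{thm:vary}, whose proof remains a direct computation; we arrange it so that the unwanted terms form a single divergence. No result of~\cite{Case} is assumed.

Sections~\ref{sec:algebra} and~\ref{sec:smms} contain the algebraic and geometric preliminaries. Theorem~\ref{thm:vary} is proved in Section~\ref{sec:first}, Theorem~\ref{thm:obata} in Section~\ref{sec:obata}, Theorem~\ref{thm:status} in Section~\ref{sec:status}, and Theorem~\ref{thm:extrema} in Section~\ref{sec:extrema}.

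\section{Algebraic preliminaries}
\label{sec:algebra}

In this section $Y$ is any real number and $P$ is any symmetric matrix. Define $\sigma_k$ and the \emph{Newton tensors} $T_k$ (cf.~\cite{Reilly}) by the formal power series
\[ \Sigma:=e^{zY}\det(I+zP)=\sum\sigma_kz^k,\qquad \mT:=\Sigma\,(I+zP)^{-1}=\sum T_kz^k . \]
We write $\hT_k$ when $Y$ is replaced by $Y-\lambda$. Put $e_k(s):=s^k/k!$, with $e_k:=0$ for $k<0$. Jacobi's formula for the derivative of a determinant gives
\begin{equation}
\label{eqn:jacobi}
\dot\sigma_k=\sigma_{k-1}\dot Y+\lp T_{k-1},\dot P\rp .
\end{equation}
Since $\log\Sigma=z\sigma_1-\frac12z^2\lv P\rv^2+\frac13z^3\tr P^3-\dotsb$, we also have
\begin{equation}
\label{eqn:taylor}
\sigma_k=e_k(\sigma_1)-\tfrac12e_{k-2}(\sigma_1)\lv P\rv^2+O\left(\lv P\rv^3\right).
\end{equation}

We need one inequality. Its lower bound is the usual ellipticity statement, and the induction is a variant of the one in~\cite[Section~2.2]{Case}.

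\begin{lem}
\label{lem:elliptic}
If $(-1)^j\sigma_j>0$ for $1\leq j\leq k$, then $0<T_{k-1}/\sigma_{k-1}\leq kI$.
\end{lem}

\begin{proof}
Replacing $(Y,P)$ by $(-Y,-P)$, we may assume instead that $\sigma_1,\dotsc,\sigma_k>0$. The case $k=1$ is trivial, so let $k\geq2$. Let $\mu_1,\dotsc,\mu_n$ be the eigenvalues of $P$, and let $a_j$ be the eigenvalue of $T_j$ on the $i$-th eigenvector. Then
\[ \sum a_jz^j=e^{zY}\prod_{l\neq i}(1+z\mu_l),\qquad \sigma_j=a_j+\mu_ia_{j-1}. \]
Because $(1+zY/m)^m\to e^{zY}$ coefficientwise, the $a_j$ are limits of elementary symmetric functions of real numbers. Newton's inequality~\cite{HLP} therefore gives $a_{k-2}a_k\leq\frac{k-1}ka_{k-1}^2$. By induction on $k$ we have $a_{k-2}>0$, so
\[ a_{k-1}\sigma_{k-1}>a_{k-1}\sigma_{k-1}-a_{k-2}\sigma_k=a_{k-1}^2-a_{k-2}a_k\geq\tfrac1ka_{k-1}^2 . \]
Hence $0<a_{k-1}<k\sigma_{k-1}$.
\end{proof}

\section{Manifolds with density}
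\label{sec:smms}

We now fix our conventions and recall three standard identities. The weighted divergence $\delta_\phi:=\delta-\iota_{\nabla\phi}$ acts on the first index, and $\Delta_\phi:=\delta_\phi d$ on functions. For a symmetric two-tensor $h$ we set
\[ (dh)_{kij}:=\nabla_kh_{ij}-\nabla_ih_{kj},\qquad \mB h:=\delta_\phi dh+\Rm\cdot h, \]
where $(\Rm\cdot h)_{ij}=R_{kilj}h^{kl}$ and $\Rm\cdot g=\Ric$. From the definitions, the contracted Bianchi identity and the Ricci identity, one has
\begin{gather}
\label{eqn:sigma1} 2\sigma_1=2(Y+\tr P)=\tr P+\Delta_\phi\phi+2\lambda\phi-n\lambda,\\
\label{eqn:bianchi} \delta_\phi P=d\sigma_1,\\
\label{eqn:cotton} dP(U,V,W)=d\Ric(U,V,W)+\lp\Rm(U,V)\nabla\phi,W\rp,
\end{gather}
where $\Rm(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. A dot denotes $\frac d{dt}\big|_{t=0}$.

\section{Variations of the total weighted $\sigma_2$-curvature}
\label{sec:first}

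The following computation starts from the weighted form of Palatini's identity, which appears for a fixed measure in~\cite{Pali}.

\begin{prop}
\label{prop:first}
The tensor $G$ is symmetric. For a compactly supported variation of $(g,\phi)$ with $\tau$ fixed, put $h=\dot g$ and $v=\dot\phi-\frac12\tr h$, so that $(d\nu)^{\cdot}=-v\,d\nu$. Then
\begin{equation}
\label{eqn:first}
\dot\mW_2=\tau^2\int_M\left[\tfrac12\lp G,h\rp-(\sigma_2-\lambda\sigma_1)v\right]d\nu .
\end{equation}
\end{prop}

\begin{proof}
The variation of the connection is $C_{kij}=\frac12\left(\nabla_jh_{ik}-(dh)_{kij}\right)$. By~\cite[Section~1.K]{Besse}, $\Ric^{\cdot}=\delta C-\frac12\nabla^2\tr h$ and $(\nabla^2\phi)^{\cdot}=\nabla^2\dot\phi-\iota_{\nabla\phi}C$. Thus
\begin{equation}
\label{eqn:palatini}
\dot P=\delta_\phi C+\nabla^2v-\lambda h .
\end{equation}
The Ricci identity gives
\[ (\nabla^k-\nabla^k\phi)\nabla_jh_{ik}=\nabla_j(\delta_\phi h)_i+(hP+\lambda h-\Rm\cdot h)_{ij}. \]
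With $\xi:=dv+\frac12\delta_\phi h$, equation~\eqref{eqn:palatini} therefore becomes
\begin{equation}
\label{eqn:dotP}
\dot P_{ij}=\nabla_j\xi_i+\tfrac12(hP-\lambda h-\mB h)_{ij}.
\end{equation}
This is a pointwise identity. If $h=P$, then $\xi$ is exact by~\eqref{eqn:bianchi}. So~\eqref{eqn:dotP} shows that $\mB P$, and with it $G$, is symmetric.

Next, \eqref{eqn:palatini} and the formula $\Delta_\phi\phi=\delta_\phi(g^{-1}d\phi)$ give
\begin{align*}
(\tr P)^{\cdot}&=\delta_\phi\left(\delta h-\tfrac12d\tr h\right)+\Delta v-\lambda\tr h-\lp P,h\rp,\\
(\Delta_\phi\phi)^{\cdot}&=\delta_\phi\bigl(d\dot\phi-\iota_{\nabla\phi}h\bigr)-\lp dv,d\phi\rp .
\end{align*}
By~\eqref{eqn:sigma1}, it follows that $\dot\sigma_1=\delta_\phi\xi-\frac12\lp P,h\rp+\lambda v$. Insert this and~\eqref{eqn:dotP} into $\dot\sigma_2=\sigma_1\dot\sigma_1-\lp P,\dot P\rp+\lp P^2,h\rp$. By~\eqref{eqn:bianchi} the terms containing $\xi$ form a divergence:
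\[ \dot\sigma_2=\delta_\phi(\sigma_1\xi-P\xi)+\tfrac12\lp P,\mB h\rp+\tfrac12\lp P^2+\lambda P-\sigma_1P,h\rp+\lambda\sigma_1v . \]
Finally, $\int\lp P,\mB h\rp\,d\nu=\int\left[\lp P,\Rm\cdot h\rp-\frac12\lp dP,dh\rp\right]d\nu$ is symmetric in $P$ and $h$. Integration now gives~\eqref{eqn:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vary}]
The scaling $(g,\phi,\tau)\mapsto(cg,\phi,c\tau)$ preserves $d\nu$ and $\mW_2$. We may therefore hold $\tau$ fixed, letting $h$ be arbitrary in (1) and a constant multiple of $g$ in (2). In both cases $v$ ranges independently over the functions of mean zero, as one sees by prescribing $d\nu_t=(1-tv)\,d\nu$. So~\eqref{eqn:first} gives (2), and it shows that the critical points in $\mC_1$ are those with $G=0$ and $\sigma_2-\lambda\sigma_1$ constant.

The second condition follows from the first. Indeed, the flow of a vector field $X$ preserves $\mW_2$ and has $v=-\delta_\phi X$. If $G=0$, then $\int(\sigma_2-\lambda\sigma_1)\,\delta_\phi X\,d\nu=0$ for every $X$.
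\end{proof}

\section{An Obata theorem for the weighted $\sigma_k$-curvature}
\label{sec:obata}

On $\bR^n$, the derivative of the equation $\hsigma_k=\mathrm{const}$ is a linear equation for $\nabla\phi-\lambda x$ with no zeroth order term. The classical Phragm\'en--Lindel\"of argument then applies.

\begin{prop}
\label{prop:liouville}
Let $\phi\in C^\infty(\bR^n)$ have $\hsigma_k$ constant and $(-1)^j\hsigma_j>0$ for $1\leq j\leq k$. If $\lv\nabla\phi\rv=o(\lv x\rv^2)$ and $\lp x,\nabla\phi\rp\to\infty$ as $\lv x\rv\to\infty$, then $\nabla\phi-\lambda x$ is constant.
\end{prop}

\begin{proof}
Let $w=\partial_i\phi-\lambda x_i$. Then $\partial_iP=\nabla^2w$ and $\partial_iY=-\lp\nabla\phi,\nabla w\rp$. By~\eqref{eqn:jacobi}, the equation $\partial_i\hsigma_k=0$ reads
\[ Lw:=\lp a,\nabla^2w\rp-\lp\nabla\phi,\nabla w\rp=0,\qquad a:=\hT_{k-1}/\hsigma_{k-1}. \]
Lemma~\ref{lem:elliptic} gives $0<a\leq kI$. Hence $L\lv x\rv^2\leq2nk-2\lp x,\nabla\phi\rp<0$ outside some closed ball $B$.

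For $\varepsilon>0$, the function $w-\varepsilon\lv x\rv^2$ tends to $-\infty$ at infinity, so it has a maximum. The maximum lies in $B$, because $L(w-\varepsilon\lv x\rv^2)>0$ elsewhere. Letting $\varepsilon\to0$, we find that $w\leq\max_Bw$ on $\bR^n$. By Hopf's strong maximum principle~\cite[Theorem~3.5]{GT}, $w$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obata}]
If $(\phi,\tau)$ is critical for $\mW_2$, apply~\eqref{eqn:first} with $h=0$ and with $v$ compactly supported and of mean zero. This shows that $\hsigma_2=\sigma_2-\lambda\sigma_1+\frac12\lambda^2$ is constant. So $\hsigma_k$ is constant in either case.

Differentiating $\phi(x)=\lv x\rv^2\cphi(x/\lv x\rv^2)$ gives $\nabla\phi=2\cphi(0)x+O(1)$ at infinity. Proposition~\ref{prop:liouville} yields $\phi=\lv x-x_0\rv^2/4\tau+c$, and $\int d\nu=1$ forces $c=0$.
\end{proof}

\section{The variational status of $\sigma_k$}
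\label{sec:status}

Fix $g$ and $\lambda$. We call $\sigma_k$ \emph{variational} if the one-form $\psi\mapsto\int\psi\sigma_ke^{-\phi}\dvol$ is the differential of a functional of $\phi$. On a noncompact manifold this is required on each affine space $\phi+C_c^\infty(M)$. The obstruction turns out to be the vector field
\[ S_k:=\delta_\phi T_k+\sigma_k\nabla\phi, \]
which we compute for all $k$ at once.

\begin{lem}
\label{lem:div}
Let $E_1,\dotsc,E_n$ be an orthonormal basis of $T_pM$ with $PE_i=\mu_iE_i$. Put $A_i=1+z\mu_i$ and $c_{ji}=dP(E_j,E_i,E_i)$. Then at $p$,
\begin{equation}
\label{eqn:div}
\sum_{k\geq0}\lp S_k,E_j\rp z^k=-z^2\,\Sigma\sum_i\frac{\mu_ic_{ji}}{A_iA_j}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $\mT=\Sigma(I+zP)^{-1}$ gives
\[ (\delta\mT)_j=\frac{z\Sigma}{A_j}\Bigl(\nabla_jY+\sum_i\frac{\nabla_jP_{ii}}{A_i}-\sum_i\frac{\nabla_iP_{ij}}{A_i}\Bigr),\qquad (\Sigma\nabla\phi-\mT\nabla\phi)_j=\frac{z\Sigma}{A_j}\,\mu_j\nabla_j\phi . \]
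The Bianchi identity~\eqref{eqn:bianchi} says that $\nabla_jY+\mu_j\nabla_j\phi=-\sum_ic_{ji}$. The two expressions therefore add up to $\frac{z\Sigma}{A_j}\sum_ic_{ji}(A_i^{-1}-1)$, which is the right side of~\eqref{eqn:div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:status}]
If $\dot\phi=\psi$, then $\dot P=\nabla^2\psi$ and $\dot Y=\lambda\psi-\lp\nabla\phi,\nabla\psi\rp$. By~\eqref{eqn:jacobi},
\begin{equation}
\label{eqn:lin}
\dot\sigma_k=\delta_\phi(T_{k-1}\nabla\psi)+\lambda\sigma_{k-1}\psi-\lp S_{k-1},\nabla\psi\rp .
\end{equation}
By the Poincar\'e lemma, our one-form is exact if and only if it is closed. This means that~\eqref{eqn:lin} is formally self-adjoint with respect to $e^{-\phi}\dvol$ for every $\phi$. The first two terms always are, while taking the adjoint reverses the sign of the first order part of the third. So $\sigma_k$ is variational if and only if $S_{k-1}=0$ for every $\phi$.

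By~\eqref{eqn:div}, $S_0=S_1=0$. If $g$ is flat, then $dP=0$ by~\eqref{eqn:cotton}, and every $S_k$ vanishes.

Conversely, let $k\geq3$ and suppose that $S_{k-1}=0$ for every $\phi$. Let $E_1,E_2\in T_pM$ be orthonormal and span a plane of sectional curvature $\kappa$. Given $r\in\bR$, choose the two-jet of $\phi$ at $p$ so that
\[ \phi=0,\qquad\nabla\phi=rE_2,\qquad P=E_1\otimes E_1 . \]
For $j=2$ the right side of~\eqref{eqn:div} is then $-z^2e^{zY}c_{21}$. Using~\eqref{eqn:cotton}, we get
\[ 0=-\lp S_{k-1},E_2\rp=e_{k-3}\left(-\tfrac12(R+r^2)\right)\bigl(d\Ric(E_2,E_1,E_1)-r\kappa\bigr). \]
This holds for all $r$, so $\kappa=0$.
\end{proof}

We can now identify $\hmW_k$. For a polynomial $F=\sum b_je_j$, put $\mW_F:=\sum b_j\mW_j$. On a flat manifold, \eqref{eqn:lin} gives
\[ \dot\mW_j=-\int_M\left(\tau^j\sigma_j-\tfrac12\tau^{j-1}\sigma_{j-1}\right)\dot\phi\,d\nu, \]
with $\sigma_{-1}:=0$. Moreover, $\tau^k\hsigma_k=\sum_je_{k-j}(-\frac12)\tau^j\sigma_j$ and $e_k(s-\frac12)=\sum_je_{k-j}(-\frac12)e_j(s)$. Since $e_j'=e_{j-1}$, it follows that $\hmW_k=\mW_F$ for the unique polynomial $F$ with
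\begin{equation}
\label{eqn:hatW}
F(s)-\tfrac12F'(s)=e_k\left(s-\tfrac12\right).
\end{equation}

\section{Gradient Ricci solitons as local extrema}
\label{sec:extrema}

Fix a normalized shrinking soliton. By~\eqref{eqn:bianchi}, $s_0:=\tau\sigma_1$ is constant. We write $(\cdot,\cdot)$ and $\lV\cdot\rV$ for the inner product and norm of $L^2(d\nu)$, and we use the following known results.
\begin{itemize}
\item Since $g$ is complete, $\Delta_\phi$ is self-adjoint on $\mD:=\{v\in L^2:\Delta_\phi v\in L^2\}$, and $C_c^\infty(M)$ is a core~\cite[Chapter~11]{Grigoryan}.
\item If $M$ is noncompact, then $\phi$ grows quadratically and the volume grows at most polynomially~\cite{CaoZhou}. Thus $\phi\in L^2$.
\item If the potential $f$ is normalized by $f=\tau(R+\lv\nabla f\rv^2)$, then $\int(4\pi\tau)^{-n/2}e^{-f}\dvol\leq1$, with equality only for a shrinking Gaussian~\cite{Yokota,YokotaAdd}. Here $f=\phi-2s_0$. So $s_0\leq0$, and $s_0<0$ unless the soliton is a shrinking Gaussian.
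\end{itemize}

On a noncompact manifold the term \emph{smooth variation} must include some control at infinity, which~\cite{Case} leaves implicit. We take it to mean that the usual calculus is valid: the integrals $\mW_j$ may be differentiated twice under the integral sign, and $\dot\phi,\ddot\phi\in\mD$. This is no restriction when $M$ is compact.

\subsection{The stability operator}

Put $J:=-\tau\Delta_\phi-\frac12$ and $\theta:=-\tau\Delta_\phi\phi$. The next lemma collects standard consequences of Bochner's formula. Part (1) is due to Bakry and \'Emery~\cite{BakryEmery}; for (2) and (3) compare~\cite{CaoZhu,CaseV3}.

\begin{lem}
\label{lem:J}
Let $v\in\mD$.
\begin{enumerate}
\item $\lV\tau\nabla^2v\rV^2=\lV Jv\rV^2+\frac12(v,Jv)$, and $J\geq0$ on functions of mean zero.
\item $\theta=\phi-\frac n2-2s_0$ lies in $\mD$, has mean zero, and satisfies $J\theta=\frac12\theta$.
\item $(\Ric,\nabla^2v)=0$ and $\lV\tau\Ric\rV^2=\frac n4-\frac12\lV\theta\rV^2$.
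\end{enumerate}
\end{lem}

\begin{proof}
(1) The identity is the integrated Bochner formula for $\Ric+\nabla^2\phi=\frac1{2\tau}g$, extended from $C_c^\infty(M)$ to $\mD$ by density. It shows that $J(J+\frac12)\geq0$, so the spectrum of $J$ misses $(-\frac12,0)$. Also $J\geq-\frac12$, and the eigenspace for $-\frac12$ consists of the constants.

(2) The formula for $\theta$ is~\eqref{eqn:sigma1} with $P=0$. It gives $-\tau\Delta_\phi\theta=\theta$, and the rest follows.

(3) We have $\frac12g=\tau\Ric+\tau\nabla^2\theta$. Since $\Delta v=\Delta_\phi v+\lp\nabla\theta,\nabla v\rp$, integration by parts gives $(\frac12g,\tau\nabla^2v)=\frac12(\theta,v)$. Polarizing (1) gives $(\tau\nabla^2\theta,\tau\nabla^2v)=\frac12(\theta,v)$ as well. This proves the orthogonality, and the formula for $\lV\tau\Ric\rV^2$ is then Pythagoras' theorem.
\end{proof}

\subsection{The second variation}

Given a smooth variation, write $d\nu_t=e^{-f_t}\dvol$, so that $f_t=\phi_t+\frac n2\log(4\pi\tau_t)$. Put
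\[ \psi:=\dot f,\qquad\alpha:=\dot\tau/\tau,\qquad u:=\psi+\alpha\theta . \]
The constraint $\int d\nu_t=1$ gives $\int\psi\,d\nu=0$ and $\int\ddot f\,d\nu=\lV\psi\rV^2$. In particular, $u$ has mean zero, and so
\[ Q:=(u,Ju)\geq0,\qquad K:=\alpha^2\lV\tau\Ric\rV^2\geq0 . \]

\begin{prop}
\label{prop:second}
For every polynomial $F$, we have $\dot\mW_F=0$ and
\begin{equation}
\label{eqn:second}
\ddot\mW_F=\left(F'-\tfrac12F''\right)(s_0)\,Q+\left(F'-F''\right)(s_0)\,K .
\end{equation}
\end{prop}

\begin{proof}
Let $s_t$ and $N_t$ be the values of $\tau\sigma_1$ and $\tau P$ along the variation. Then
\[ s_t=\tau_t\rho_t+\tfrac12f_t-\tfrac n4\log\tau_t+\mathrm{const},\qquad N_t=\tau_t(\Ric+\nabla^2f_t)-\tfrac12g, \]
where $\rho_t=\frac12R+\Delta f_t-\frac12\lv\nabla f_t\rv^2$. We have $N_0=0$, and $\tau\rho_0=\frac n4-\frac12\theta$ by Lemma~\ref{lem:J}(2). Differentiating, we obtain
\begin{align*}
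\dot s&=-J\psi-\tfrac\alpha2\theta=-Ju,\\
\dot N&=\tau\nabla^2\psi+\tfrac\alpha2g=\tau\nabla^2u+\alpha\tau\Ric,\\
\ddot s&=-J\ddot f-\tau\lv\nabla\psi\rv^2+2\dot\tau\Delta_\phi\psi-\tfrac{\ddot\tau}{2\tau}\theta+\tfrac n4\alpha^2 .
\end{align*}
Thus $\int\dot s\,d\nu=0$ and $\int\ddot s\,d\nu=-(\psi,J\psi)+\frac n4\alpha^2$. Since $\mW_1-s_0=\int(s_t-s_0)\,d\nu_t$, we find that $\dot\mW_1=0$ and, by Lemma~\ref{lem:J},
\[ \ddot\mW_1=-(\psi,J\psi)+2(\psi,Ju)+\tfrac n4\alpha^2=Q-\alpha^2(\theta,J\theta)+\tfrac n4\alpha^2=Q+K . \]
The same lemma gives
\begin{equation}
\label{eqn:dotN}
\lV\dot N\rV^2=\lV Ju\rV^2+\tfrac12Q+K .
\end{equation}

By~\eqref{eqn:taylor}, the integrand of $\mW_F$ with respect to $d\nu_t$ is $F(s_t)-\frac12F''(s_t)\lv N_t\rv^2+O(\lv N_t\rv^3)$. At each point this equals
\[ F(s_0)+F'(s_0)(s_t-s_0)+\tfrac{t^2}2F''(s_0)\bigl(\dot s^2-\lv\dot N\rv^2\bigr)+O(t^3). \]
Hence $\dot\mW_F=0$ and
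\[ \ddot\mW_F=F'(s_0)\ddot\mW_1+F''(s_0)\bigl(\lV\dot s\rV^2-\lV\dot N\rV^2\bigr)=F'(s_0)(Q+K)-F''(s_0)\left(\tfrac12Q+K\right). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extrema}]
For $\mW_k$ we take $F=e_k$ in~\eqref{eqn:second}. This gives $\ddot\mW_1=Q+K$ and, for $k\geq2$,
\[ \ddot\mW_k=e_{k-2}(s_0)\left[\left(\frac{s_0}{k-1}-\frac12\right)Q+\left(\frac{s_0}{k-1}-1\right)K\right]. \]
In cases (i) and (iii), the coefficients of $Q$ and $K$ are nonzero and have the sign $(-1)^{k-1}$. In case (ii) we have $K=0$ and $s_0=0$, so~\eqref{eqn:hatW} gives $\ddot\mV=e_{k-1}(-\frac12)\,Q$. This proves the inequality, and shows that equality holds exactly when $Q=K=0$.

Since $J\geq0$ on functions of mean zero, $Q=0$ implies $Ju=0$. By~\eqref{eqn:dotN}, equality is therefore equivalent to $\dot N=0$, that is, to
\begin{equation}
\label{eqn:null}
\nabla^2\psi=-\frac\alpha{2\tau}g .
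\end{equation}
The curves (a) and (b) consist of solitons, so their tangent vectors satisfy~\eqref{eqn:null}. Conversely, suppose that~\eqref{eqn:null} holds.

Assume first that $\alpha\neq0$. A complete manifold carrying a function whose Hessian is a nonzero constant multiple of the metric is Euclidean~\cite{Tashiro}. So the soliton is a shrinking Gaussian, and $\psi+\frac\alpha{4\tau}\lv x-x_0\rv^2$ is affine. Hence $\psi$ agrees up to a constant with the function $\dot f$ of a curve (a) having $\dot\tau=\alpha\tau$. The constant is zero because both functions have mean zero.

Assume next that $\alpha=0$. Then $\nabla\psi$ is parallel and nonzero, and its flow splits $M$ isometrically as $\bR\times M'$ with $\psi$ affine in the coordinate $x$ of $\bR$. Since $\Ric(\partial_x,\cdot)=0$, the soliton equation gives $\phi=(x-x_0)^2/4\tau+\phi'$ for some $x_0\in\bR$ and $\phi'\in C^\infty(M')$. As $\psi$ has mean zero, it is a multiple of $x-x_0$. The variation is thus tangent to a curve (b).
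\end{proof}

\end{document}
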